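\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prob}[teo]{Problem}

\title{A short construction of highly edge-connected $r$-graphs\\ without $r-2$ disjoint perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mattiolo and Steffen on highly edge-connected $r$-graphs without $r-2$ pairwise disjoint perfect matchings. One construction serves all $r\geq 4$. Its graphs are $r$-edge-connected unless $r=5$, so it also answers a question of Thomassen for every odd $r\geq 7$.
\end{abstract}

\section{Introduction}

Graphs in this note are finite and loopless, and parallel edges are allowed. For a set $X$ of vertices of a graph $G$, let $\partial_G(X)$, or $\partial(X)$, be the set of edges joining $X$ to its complement. An $r$-graph is an $r$-regular graph in which $|\partial(X)|\geq r$ whenever $|X|$ is odd. Deleting $r-2$ pairwise disjoint perfect matchings from an $r$-regular graph leaves a $2$-factor, that is, a spanning $2$-regular subgraph. Thomassen asked whether high edge-connectivity guarantees such a decomposition.

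\begin{prob}[\cite{Thomassen}]\label{prob}
Does every $r$-edge-connected $r$-regular graph of even order have $r-2$ pairwise disjoint perfect matchings?
\end{prob}

For $r=4$, graphs of Rizzi \cite{Rizzi} show that the answer is negative. Mattiolo and Steffen \cite[Theorem 1.2]{MS} proved that for each $r\geq4$ infinitely many $t$-edge-connected $r$-graphs lack $r-2$ pairwise disjoint perfect matchings, where $t=r$ for $r\equiv0 \pmod 4$, $t=r-1$ for odd $r$, and $t=r-2$ for $r\equiv 2\pmod 4$. With a further construction, Ma, Mattiolo, Steffen and Wolf \cite{MMSW} reached $t=r$ for $r\equiv2\pmod4$. They also observed that these constructions cannot reach $t=r$ for odd $r$, because they rely on $2$-vertex-cuts. We prove the following theorem, which contains both results.

\begin{teo}\label{main}
Let $r\geq4$. Put $t=r$ if $r\neq5$, and $t=4$ if $r=5$. Then there are infinitely many simple $t$-edge-connected $r$-graphs without $r-2$ pairwise disjoint perfect matchings.
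\end{teo}

We know of no earlier answer to Problem \ref{prob} for odd $r\geq7$. The problem is not settled here for $r=5$.

The proof is a double count. We build a piece with $r+2$ outgoing edges, at most two of which can lie in the remaining $2$-factor. Then we attach $r$ such pieces to $r+2$ vertices, in the pattern of $K_{r,r+2}$. These vertices need $2(r+2)$ edges of the $2$-factor, but the pieces supply at most $2r$. There is no distinction of residues modulo $4$, and no perfect matchings of the resulting graph have to be exhibited. The examples are larger than those of \cite{MS}: our basic graph has $28r+2$ vertices, whereas theirs has $60$.

Several ingredients come from earlier work. Petersen graphs with multiplied edges were used by Meredith \cite{Meredith} and Rizzi \cite{Rizzi}. They are combined with a parity argument at a triangle in \cite{MS}, and with many triangles attached to a common vertex in \cite{MMSW}. In those two papers, Petersen graphs are inserted in pairs into bundles of $r/2$ parallel edges, which determines exactly how often the matchings use a bundle. Our count needs only an upper bound, on bundles of about $r/3$ edges, and a single Petersen graph inserted at a vertex provides it. All lemmas are proved below, including the known ones.

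\section{Proof of Theorem \ref{main}}

Fix $r$ and $t$ as in the theorem, and let $h=\lceil (r+2)/3\rceil$. Then
\begin{equation}\label{eq:h}
3h\geq r+2 \qquad\text{and}\qquad 2(r-h)\geq t\geq4.
\end{equation}
Indeed, $h=2,3,3,3$ for $r=4,5,6,7$, and $h\leq (r+4)/3\leq r/2$ for $r\geq8$.

Call a graph \emph{admissible} if it is $r$-regular, $t$-edge-connected and of even order. Every admissible graph is an $r$-graph. This is immediate if $t=r$, and for $r=5$ it follows from $|\partial(X)|\equiv|X|\pmod2$.

\subsection{Perfect matchings of the Petersen graph}

The Petersen graph $P$ has vertices $u_i,v_i$ and edges $v_iv_{i+1}$, $u_iu_{i+2}$, $u_iv_i$, where $i\in\{1,\dots,5\}$ and indices are read modulo $5$. It has girth $5$. We call the edges $u_iv_i$ spokes and write $C$ for the circuit $v_1\dots v_5$. The following facts are classical.

\begin{prop}\label{prop:P}
$P$ has six perfect matchings. Each of them has an even number of edges in $C$, and each edge of $P$ lies in exactly two of them.
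\end{prop}

\begin{proof}
A perfect matching has an odd number of spokes. This number is not three, since $v_iv_j$ and $u_iu_j$ are never both edges. The five spokes form a perfect matching $M_0$. For each $i$, exactly one perfect matching $M_i$ has $u_iv_i$ as its only spoke, and it has two edges in $C$ and two in $P-V(C)$. Thus every spoke lies in two perfect matchings, and by rotational symmetry so does every other edge.
\end{proof}

Put $m_0=\lfloor h/2\rfloor$ and $m_1=\lfloor (h-1)/2\rfloor$, so that $m_0+m_1=h-1$. By \eqref{eq:h},
\[
0\leq r-2-h\leq 2h-4\leq 4m_1 .
\]
Hence we can choose $m_2,\dots,m_5\in\{0,\dots,m_1\}$ with sum $r-2-h$. Let $P_r$ be obtained from $P$ by adding $m_i$ parallel copies of $M_i$ for each $i\in\{0,\dots,5\}$. We have added $r-3$ perfect matchings, so $P_r$ is $r$-regular. By Proposition \ref{prop:P}, the edge $u_1v_1$ has multiplicity $h$ in $P_r$, and no edge has larger multiplicity.

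The connectivity of $P_r$ is checked as in \cite[Lemma 2.4]{MS}.

\begin{lem}\label{lem:Pconn}
$P_r$ is admissible.
\end{lem}

\begin{proof}
It suffices to show $|\partial(X)|\geq t$ when $2\leq|X|\leq5$. Then $P[X]$ is a forest or a $5$-circuit. In the first case, two vertices of $X$ have at most one neighbor in $X$, so $|\partial(X)|\geq2(r-h)\geq t$. In the second case, every added matching meets $\partial(X)$, so $|\partial(X)|\geq5+(r-3)>t$.
\end{proof}

The next lemma could also be deduced from \cite[Lemma 2.3]{MS}. We prove it directly, starting with the known fact that $P_r$ is not $r$-edge-colorable \cite{GS}.

\begin{lem}\label{lem:parallel}
If $r-2$ pairwise disjoint perfect matchings are deleted from $P_r$, then the remaining $2$-factor $F$ has no parallel edges.
\end{lem}

\begin{proof}
By Proposition \ref{prop:P}, $P_r$ has an odd number of edges with both ends in $V(C)$, while every perfect matching contains an even number of them. So $F$ does not split into two perfect matchings, and therefore it has an odd circuit. Since $P_r$ has ten vertices and no triangle, $F$ consists of two $5$-circuits.
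\end{proof}

\subsection{Highly connected $r$-graphs on $28r+2$ vertices}

Let $G$ and $H$ be disjoint $r$-regular graphs with $x\in V(G)$ and $z\in V(H)$. To \emph{replace $x$ by $H-z$}, pair the $r$ edges at $x$ with the $r$ edges at $z$, delete $x$ and $z$, and turn each pair $ax$, $zb$ into one edge $ab$. In the new graph, contracting $V(H-z)$ to a vertex gives back $G$, and contracting $V(G-x)$ gives back $H$. The following lemma is standard; see \cite[Section 4]{MMSW} for $t=r$.

\begin{lem}\label{lem:replace}
If $G$ and $H$ are admissible, then so is every graph obtained by replacing $x$ by $H-z$.
\end{lem}

\begin{proof}
The new graph is $r$-regular and of even order. Consider one of its edge-cuts. If $V(G-x)$ or $V(H-z)$ lies entirely on one side, then it is an edge-cut of $H$ or of $G$, and it has at least $t$ edges. Otherwise it splits $V(G-x)$ into non-empty sets $X_1$ and $X_2$. The number $e$ of edges between them satisfies
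\[
2e=|\partial_G(X_1)|+|\partial_G(X_2)|-r\geq 2t-r .
\]
Hence $e\geq t/2$ (if $r=5$, then $2e\geq3$ gives $e\geq2$). Likewise the cut contains at least $t/2$ edges of $H-z$, so it has at least $t$ edges.
\end{proof}

Let $Y$ be a set of $r+2$ vertices. Since $6\leq r+2\leq3h$, we can partition it into sets $Y_1,Y_2,Y_3$ with $2\leq|Y_i|\leq h$. For $j\in\{1,\dots,r\}$, let $T^j$ be a triangle on new vertices $x_1^j,x_2^j,x_3^j$, in which the side opposite to $x_i^j$ consists of $|Y_i|-1$ parallel edges. For all $i$ and $j$, join $x_i^j$ to each vertex of $Y_i$ by one edge. Call the resulting graph $B_r$; see Figure \ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt}]
\foreach \n/\ang in {1/90,2/210,3/330}{
  \node[v] (x\n) at (\ang:0.9) {};
  \node at ({\ang+27}:1.15) {$x_{\n}^j$};
  \foreach \off in {-14,0,14}{
    \node[v] (y) at ({\ang+\off}:2) {};
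    \draw (x\n)--(y);
  }
  \node at (\ang:2.45) {$Y_{\n}$};
}
\foreach \p/\q in {1/2,2/3,3/1}{
  \draw (x\p) to[bend left=12] (x\q);
  \draw (x\p) to[bend right=12] (x\q);
}
\end{tikzpicture}
\caption{$B_7$ consists of seven copies of this graph, which share the nine vertices of $Y$.}\label{fig}
\end{figure}

\begin{lem}\label{lem:B}
$B_r$ is admissible.
\end{lem}

\begin{proof}
The order of $B_r$ is $4r+2$. Each vertex of $Y$ has degree $r$, and $x_i^j$ has degree $|Y_1|+|Y_2|+|Y_3|-2=r$.

Suppose that $|\partial(X)|<t$ for a non-empty proper subset $X$ of $V(B_r)$. The $r$ subgraphs induced by the sets $V(T^j)\cup Y$ are connected and pairwise edge-disjoint. One of them avoids $\partial(X)$, so $Y$ lies on one side of the cut, say $X\cap Y=\emptyset$. Choose $j$ such that $X'=X\cap V(T^j)$ is non-empty. Then $\partial(X')\subseteq\partial(X)$. For $|X'|=1,2,3$, the set $\partial(X')$ has at least $r$, $2r-2(h-1)$, $r+2$ edges, respectively. By \eqref{eq:h}, each of these numbers is at least $t$, a contradiction.
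\end{proof}

Let $G_r$ be obtained from $B_r$ by replacing each vertex $x_i^j$ in turn by a copy of $P_r-v_1$. In doing so, pair the edges between $x_i^j$ and $Y_i$ with parallel edges $v_1u_1$ of $P_r$, which is possible since $|Y_i|\leq h$. Pair the other edges arbitrarily. Let $S_i^j$ be the set of nine vertices that takes the place of $x_i^j$.

\begin{teo}\label{teo:G}
$G_r$ is an admissible graph of order $28r+2$ without $r-2$ pairwise disjoint perfect matchings.
\end{teo}

\begin{proof}
The order is $27r+(r+2)$, and $G_r$ is admissible by Lemmas \ref{lem:Pconn}, \ref{lem:replace} and \ref{lem:B}. Suppose that it has $r-2$ pairwise disjoint perfect matchings, and let $F$ be the remaining $2$-factor.

We claim that $F$ has at most one edge between $S_i^j$ and $Y$. Assume that it has two. Since $|S_i^j|$ is odd, each of the $r-2$ matchings contains at least one of the other $r-2$ edges of $\partial(S_i^j)$, and hence exactly one. Contract the complement of $S_i^j$ to a vertex. We obtain $P_r$ with $r-2$ pairwise disjoint perfect matchings which avoid two parallel edges $v_1u_1$. This contradicts Lemma \ref{lem:parallel} and proves the claim.

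All edges of the cut $\partial(S_1^j\cup S_2^j\cup S_3^j)$ end in $Y$, so by the claim at most three of them lie in $F$. A $2$-factor meets every edge-cut in an even number of edges, so at most two of them lie in $F$. Summing over $j$, we find that $F$ has at most $2r$ edges incident with $Y$. But $Y$ is an independent set of $r+2$ vertices, so $F$ has exactly $2(r+2)$ such edges, a contradiction.
\end{proof}

\subsection{Simple graphs}

As in \cite{MS}, we finish with Meredith's extension \cite{Meredith}, which replaces a vertex of an admissible graph $G$ by $K_{r,r}-z$. Since $K_{r,r}$ is $r$-edge-connected, the new graph $G'$ is admissible by Lemma \ref{lem:replace}. A perfect matching of $G'$ matches the $r-1$ vertices of the smaller side of $K_{r,r}-z$ into the larger side. So it contains exactly one edge leaving $K_{r,r}-z$, and it contracts to a perfect matching of $G$. Hence, if $G$ has no $r-2$ pairwise disjoint perfect matchings, then neither has $G'$.

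Extending every vertex of $G_r$ once gives a simple graph. Each further extension keeps the graph simple and increases its order. Together with Theorem \ref{teo:G}, this proves Theorem \ref{main}.\qed

\end{document}
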